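\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\li}{\mathrm{line}}

\begin{document}

\begin{abstract}
We determine the dimensions of all higher secant varieties of all
Lagrangian Grassmannians in their minimal embeddings: only $\LG(4,8)$ is
defective. This proves a conjecture of Boralevi and Buczy\'nski. We also
show that the spinor variety $\bS_n$ is non-defective for all $n\geq 13$,
in every characteristic. Both proofs degenerate the tangent spaces by a
rescaling of coordinates that does not preserve the variety.
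\end{abstract}

\title{Secant dimensions of Lagrangian Grassmannians and spinor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

We work over an algebraically closed field $K$, of characteristic $0$
unless stated otherwise. Let $X\subseteq\PP V$ be an irreducible variety
spanning $\PP V$, with affine cone $C$, and put $N:=\dim V$ and
$D:=\dim C$. Write $kC$ for the closure of the set of sums of $k$ elements
of $C$; this is the cone over the {\em $k$-th secant variety} $kX$.
Counting parameters gives $\dim kC\leq\min\{kD,N\}$, and the difference
between the two sides is the {\em defect} of $kX$. If it is zero, then
$kX$ has the {\em expected dimension}. If this holds for all $k$, then $X$
is {\em non-defective}. It suffices to check this for
$k=\lfloor N/D\rfloor$ and $k=\lceil N/D\rceil$.

The defective Veronese varieties were classified by Alexander and
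Hirschowitz \cite{AH}. We study the same question for two other series of
homogeneous varieties.

The first consists of the Lagrangian Grassmannians $\LG(n,2n)$ in their
Pl\"ucker embeddings, which are parametrised by all minors of a symmetric
$n\times n$-matrix. Here $D=1+\binom{n+1}{2}$, and
$N=\binom{2n}{n}-\binom{2n}{n-2}$ is the Catalan number $\Cat(n+1)$.
Boralevi and Buczy\'nski conjectured the following theorem
\cite[Conjecture 1.2]{BB}. They proved it for $k\leq4$ and, by a computer
calculation, for $n\leq 8$.

\begin{thm}\label{thm:LG}
The $k$-th secant variety of $\LG(n,2n)$ has the expected dimension unless
\begin{enumerate}
\item $n=4$ and $k=3$, where the defect is $1$, or
\item $n=4$ and $k=4$, where the defect is $4$.
\end{enumerate}
\end{thm}

We take the cases $n\leq 8$ from \cite{BB} and prove the others by
induction, without further use of a computer.

The second series consists of the spinor varieties $\bS_n$ in the half-spin
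representations of $\Spin_{2n}$, which are parametrised by all principal
Pfaffians of a skew $n\times n$-matrix. Here $D=1+\binom n2$ and
$N=2^{n-1}$. Angelini \cite{An} settled the cases $n\leq 8$ and the case
$k=3$. Among these, the defective ones are $(n,k)=(7,3),(8,3),(8,4)$.

\begin{thm}\label{thm:S}
In every characteristic, $\bS_n$ is non-defective for all $n\geq13$.
\end{thm}

Our proof does not settle $n=9,10,11,12$. These four varieties are all that
remains of the classification of defective spinor varieties in
characteristic $0$.

As far as we know, no case of Theorem \ref{thm:LG} with $n\geq 9$, and no
case of Theorem \ref{thm:S}, was previously known for all $k$. Barbosa
Freire, Massarenti and Rischter \cite{FMR} treated values of $k$ that are
small compared to $n$. The strongest earlier result is that of Taveira
Blomenhofer and Casarotti \cite{TBC}: for an irreducible invariant cone in
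an irreducible module, $kX$ has the expected dimension when $k\leq N/D-D$
or $k\geq N/D+D$. This leaves open an interval of about $2D$ values around
$N/D$, and in particular it does not determine the generic rank.

\begin{cor}
Let $X$ be $\LG(n,2n)$ with $n\geq5$ or $\bS_n$ with $n\geq13$. A general
element of $V$ is a sum of $\lceil N/D\rceil$ elements of $C$, and of no
fewer. If $K=\mathbb C$ and $k\leq\lfloor N/D\rfloor-1$, then a general
element of $kC$ is a sum of $k$ elements of $C$ in only one way.
\end{cor}

Indeed, by a theorem of Massarenti and Mella \cite[Theorem 1.5]{MM},
uniqueness holds when $(k+1)D\leq N$, the variety $(k+1)X$ has the expected
dimension, and the Gauss map of $X$ is non-degenerate. The last condition
holds because $X$ is smooth and not linear.

In outline, the proofs run as follows. We decompose $V$ into {\em blocks},
which are modules for a group of lower rank. We then degenerate each of $k$
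tangent spaces to a direct sum of {\em pieces}, one in each block. The
total dimension of the pieces in a block is its {\em load}. To obtain the
expected dimension, either no block may be overloaded or none may be
underloaded, and the pieces in each block must span as much as possible.

For example, take $\bS_{13}$ and $k=52$. The module $V$ is a sum of four
half-spin modules of dimension $1024$. The tangent space at a point lying in
one of them has pieces of dimensions $56,11,11,1$. If we put $13$ points in
each block, then every block has load $1027$. By Proposition
\ref{prop:Mixed} the pieces of dimensions $56$ and $11$ in a block are
independent. They span a space of dimension $1014$, and the $13$
one-dimensional pieces fill the rest. Hence $52\,\bS_{13}=\PP^{4095}$.

In general the loads do not balance so easily. We adjust them by rescaling
the blocks with weights that do not come from a maximal torus; passing to
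such limits is the idea behind Draisma's tropical bound \cite{Dr}. For
$\LG(n,2n)$ there is a second difficulty: one block receives no
one-dimensional pieces, so we cannot fill it exactly. Instead, we enclose
the sum of tangent spaces between a smaller sum that is direct and a larger
sum that spans, and we interpolate between them by Rado's theorem.

Our bookkeeping of pieces is modelled on the induction of Abo, Ottaviani
and Peterson for Segre varieties \cite{AOP}. We also use the stationarity
argument of \cite{Ad,Ne,TBC}, which was combined with an induction for
Segre-Veronese varieties in \cite{ABGO}.

Section \ref{sec:General} contains three lemmas on sums of general
subspaces. Section \ref{sec:Q} treats the difficult block just mentioned.
Theorems \ref{thm:LG} and \ref{thm:S} are proved in Sections \ref{sec:LG}
and \ref{sec:S}.

\section{Sums of general subspaces}\label{sec:General}

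A {\em family} of subspaces of $V$ is an irreducible subvariety of a
Grassmannian of $V$. A collection of subspaces has {\em maximal rank} if its
sum is direct or equal to $V$. The dimension of a sum of members of given
families is largest for general members.

The easy half of Terracini's lemma says that $\dim kC$ is at least the
dimension of a sum of $k$ tangent spaces to $C$ at smooth points. By
semicontinuity, the same holds for limits of such tangent spaces. These
facts, and the lemmas in this section, are valid in every characteristic.

\subsection{Points and lines}
We use projective terminology: a {\em point} of $X$ is a one-dimensional
subspace contained in $C$, and a {\em line} is a two-dimensional one.

\begin{lm}\label{lm:Lines}
Suppose that $X$ is homogeneous under a connected group $G$ acting linearly
on $V$. Suppose also that any two points of $X$ are joined by a chain of
lines from a given $G$-stable family. Then adding a general point, or a
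general line of the family, to a subspace $Z\subseteq V$ raises its dimension
by $\min\{1,\codim Z\}$ or $\min\{2,\codim Z\}$, respectively.
\end{lm}

\begin{proof}
As $X$ spans $\PP V$, we need only consider lines and $\codim Z\geq2$. Take
two points with independent images in $V/Z$ and join them by a chain. After
translation by a general element of $G$, the end points still have
independent images, and no vertex of the chain lies in $Z$. So two
consecutive vertices have independent images, and the line through them
meets $Z$ in $0$.
\end{proof}

\subsection{Stationarity}
The next lemma is a form of \cite[Lemma 3.2]{TBC} that allows a fixed
subspace and several families. The proof is the same.

\begin{lm}\label{lm:Stat}
Let $Z=U+A_1+\dots+A_j$, where $U$ is fixed and $A_i$ is a general member of
a family $\mathcal A_i$. Let $E$ be a general member of a family
$\mathcal E$. Suppose that, for each $i$, adding a further general member of
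$\mathcal A_i$ to $Z$ does not enlarge $E\cap Z$. Then there is a fixed
subspace $Z_0$ such that $Z_0\subseteq Z$ and $E\cap Z_0=E\cap Z$ for general
$E,A_1,\dots,A_j$. If $U=0$ and all families are stable under a group $G$,
then $Z_0$ can be taken $G$-stable.
\end{lm}

\begin{proof}
Let $A_i'\in\mathcal A_i$ be general. Then $E\cap(Z+A_i')$ equals both
$E\cap Z$ and the intersection obtained on replacing $A_i$ by $A_i'$. So the
rational map $(E,A_1,\dots,A_j)\mapsto E\cap Z$ depends on $E$ only. Let $Z_0$
be the span of its values.
\end{proof}

\subsection{Choosing hyperplanes}
We use Rado's theorem in the following form \cite[\S11.2]{Ox}. If
$G_1,\dots,G_l$ are subspaces of a vector space, then the largest dimension
of a span of vectors $v_i\in G_i$ is
\[
\min_{J\subseteq\{1,\dots,l\}}\Big(\dim\sum_{i\in J}G_i+l-|J|\Big).
\]

\begin{lm}\label{lm:Hyper}
Consider an irreducible family of pairs $A\subseteq G$ of subspaces of $V$
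with $\dim G/A=4$. Suppose that each pair comes with a set of
{\em admissible} hyperplanes of $G$, whose intersection is $A$. Let $R$ be a
subspace, let $(A_i,G_i)$ for $i=1,\dots,c$ be general pairs, and set
\[ U^-:=R+\sum_i A_i,\qquad U^+:=R+\sum_i G_i. \]
Then there are admissible $H_i\subseteq G_i$ with
\[ \dim\Big(R+\sum_i H_i\Big)\geq\min\{\dim U^-+3c,\ \dim U^+\}. \]
\end{lm}

\begin{proof}
As the pairs are general, $\dim(U^-+\sum_{i\in J}G_i)$ depends only on $|J|$.
It is submodular in $J$, hence concave in $|J|$. Apply Rado's theorem in
$V/U^-$, taking each $G_i$ three times. By concavity the minimum is attained
when none or all of the $G_i$ are used. So the inequality holds for some
hyperplanes $H_i\supseteq A_i$ of the $G_i$.

Now make these admissible one at a time. Let $R'$ be the sum of $U^-$ and the
$H_j$ with $j\neq i$. If $R'\cap G_i=A_i$, then all choices of $H_i$ give the
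same dimension. Otherwise some admissible $H_i$ does not contain
$R'\cap G_i$, and for that choice $R'+H_i=R'+G_i$.
\end{proof}

\section{Linear spaces on an isotropic Grassmannian}\label{sec:Q}

Let $(W,\omega)$ be a symplectic space of dimension $2m$, where $m\geq8$, with
symplectic basis $e_1,\dots,e_m,f_1,\dots,f_m$. Let $P\subseteq\Lambda^mW$ and
$Q\subseteq\Lambda^{m-1}W$ be the kernels of contraction with $\omega$. These
are irreducible $\Sp(W)$-modules \cite[\S17.2]{FH}. They are spanned,
respectively, by the Pl\"ucker vectors $\lambda$ of the Lagrangian subspaces
$L$ and by the Pl\"ucker vectors $\mu$ of the isotropic subspaces $M$ of
dimension $m-1$.

We consider two families in $Q$. The first consists of the spaces
$E_L:=\Lambda^{m-1}L$, of dimension $m$. The second consists of the tangent
spaces $T_\mu$ to the cone of all $\mu$, of dimension
\[ t:=\binom{m+1}{2}+m-1. \]
Note that $E_L\subseteq T_\mu$ when $M\subseteq L$. Put
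$j_0:=5\binom{m-1}{3}$.

\begin{lm}\label{lm:Weights}
Let $1\leq e\leq4$. If $Z\subseteq Q$ is a subspace with
$\dim(Z\cap E_L)\geq m-e$ for general $L$, then $\codim Z\leq ej_0$.
\end{lm}

\begin{proof}
The hypothesis then holds for all $L$, and it is a closed,
$\Sp(W)$-invariant condition on $Z$. By Borel's fixed point theorem we may
assume that $Z$ is stable under the diagonal torus and under the unipotent
group $\Gamma\subseteq\Sp(W)$ fixing all $e_i$.

Let $\iota_i$ be contraction with $\omega(e_i,\cdot)$, and let
$\lambda_0:=f_1\wedge\dots\wedge f_m$. The vectors $\iota_i\lambda_0$ have
distinct weights and form a basis of one of the $E_L$. So there is a set $I$
of $m-e$ indices with $\iota_i\lambda_0\in Z$ for $i\in I$. Since $\iota_i$
commutes with $\Gamma$, and $\Gamma\lambda_0$ spans $P$, we find that
$\iota_iP\subseteq Z$ for all $i\in I$.

Consider a weight space of $Q$. The set $\Sigma$ of coordinates where the
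weight vanishes has odd size $2h+1$. Let $u$ be the product of the vectors
$e_j$ or $f_j$, for $j\notin\Sigma$, prescribed by the signs of the other
coordinates, and put $z_j:=e_j\wedge f_j$. The weight space consists of the
vectors $u\wedge g$, where $g$ is a linear combination of squarefree
monomials of degree $h$ in the $z_j$, $j\in\Sigma$, and is killed by
$\sum_j\partial/\partial z_j$. Its dimension is
$\binom{2h+1}{h}-\binom{2h+1}{h-1}=\Cat(h+1)$.

Order $\Sigma$ in any way and append an element $\infty$. To each
non-crossing perfect matching of $\Sigma\cup\{\infty\}$ attach the product
$g$ of the $z_a-z_b$ over its arcs $ab$ inside $\Sigma$. These $\Cat(h+1)$
products have distinct leading monomials, so they give a basis. The partner
$l$ of $\infty$ always has an odd position in $\Sigma$. There are two cases
in which all these basis vectors lie in $Z$.
\begin{enumerate}
\item If $u=\pm e_i\wedge u'$ with $i\in I$, then
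$u\wedge g=\pm\iota_i(u'\wedge g\wedge(z_i-z_l))\in\iota_iP$.
\item If $|\Sigma\cap I|\geq h+1$, order $\Sigma$ so that all odd positions
belong to $I$. Then $u\wedge g=\pm\iota_l(f_l\wedge u\wedge g)\in\iota_lP$,
and $l\in I$.
\end{enumerate}
Count the remaining weights according to $p=|\Sigma\setminus I|$ and
$r=|\Sigma\cap I|$. This gives
\[
\codim Z\leq\sum_{\substack{0\leq r<p\leq e\\ p+r\text{ odd}}}
\binom ep2^{e-p}\binom{m-e}{r}\Cat\Big(\frac{p+r+1}{2}\Big).
\]
With $y:=m-e\geq4$, the right-hand side for $e=1,2,3,4$ equals
\[
1,\qquad 4+2y,\qquad 14+12y+5\tbinom y2,\qquad
48+53y+40\tbinom y2+14\tbinom y3.
\]
Each of these is at most $ej_0$. This is clear for $e\leq2$. For $e=3$ we have
$ej_0=15y+30\binom y2+15\binom y3$, and for $e=4$ we have
$ej_0=20+60y+60\binom y2+20\binom y3$.
\end{proof}

Now set
\[
w:=4m-10+\sum_{e=5}^{m-1}(m-e)\Big\lceil\frac te\Big\rceil .
\]

\begin{prop}\label{prop:Q}
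Suppose that $\dim Q-at\geq m(j_0+t)$. Then $a$ general spaces $T_\mu$ and $b$
general spaces $E_L$
\begin{enumerate}
\item are independent if $at+bm\leq\dim Q-(m-4)t$, and
\item span $Q$ if $at+bm\geq\dim Q+w$.
\end{enumerate}
\end{prop}

\begin{proof}
First add general spaces $T_\mu$ one by one. The increments in dimension are
non-increasing. By Lemma \ref{lm:Stat} and the irreducibility of $Q$, no value
strictly between $0$ and $t$ occurs twice. So if the first $a$ spaces were
dependent, their sum would have codimension less than $t^2/2$. But
$t\leq0.7m^2$ and $j_0\geq m^3/3$ for $m\geq8$, whence $t^2/2<mj_0$. By the
hypothesis, the $a$ spaces are therefore independent.

Let $h(a',j)$ be the codimension of the sum of $a'$ general $T_\mu$ and $j$
general $E_L$. Put $\delta(a',j):=h(a',j)-h(a',j+1)$. This is non-increasing
in both arguments, and it vanishes only if $h(a',j)=0$. We claim that, for
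$j\geq j_0$ and $4\leq e<m$,
\begin{equation}\label{eq:Claim}
\delta(a',j)\leq e\quad\Longrightarrow\quad h(a',j)\leq10+(e-4)t.
\end{equation}

Suppose that $\delta(a',j)=\delta(a',j+1)=e'$ with $1\leq e'\leq4$ and
$j\geq j_0$. Apply Lemma \ref{lm:Stat}, with $U$ the sum of the $T_\mu$. The
resulting space $Z_0$ meets a general $E_L$ in dimension $m-e'$. It lies in
the sum of $U$ and any $j$ general $E_L$. Hence each of $j+1$ general $E_L$
adds $e'$ dimensions to the sum of $Z_0$ and the others, and
$\codim Z_0\geq(j+1)e'$. This contradicts Lemma \ref{lm:Weights}. So from $j_0$
onwards none of the values $1,2,3,4$ is repeated, which proves
\eqref{eq:Claim} for $e=4$.

Next suppose that $0<\delta(a',j)<m$ and $\delta(a'+1,j)=\delta(a',j)$. A
general $T_\mu$ contains a general $E_L$, so also
$\delta(a',j+1)=\delta(a',j)$. Lemma \ref{lm:Stat} with $U=0$ now yields a
non-zero proper submodule of $Q$, which is absurd. Thus one more $T_\mu$
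lowers $\delta$, while it lowers $h$ by at most $t$. This proves
\eqref{eq:Claim} by induction on $e$.

Write $h_j:=h(a,j)$ and $\delta_j:=\delta(a,j)$. We have
$h_{j_0}\geq mt$, so \eqref{eq:Claim} gives $\delta_j=m$ for all $j\leq j_0$.
It also gives $\delta_j=m$ whenever $h_j>10+(m-5)t$. This proves (1).

For (2) it suffices to show that the sum of the losses $m-\delta_j$, over all
$j$ with $h_j>0$, is at most $w$. Let $5\leq e<m$. If
$10+(e-5)t<h_j\leq10+(e-4)t$, then $\delta_j\geq e$. There are at most
$\lceil t/e\rceil$ such $j$, and each loses at most $m-e$. Since the values
$1,2,3,4$ are not repeated, there are at most four $j$ with $0<h_j\leq10$.
Together they lose at most $(m-1)+\dots+(m-4)=4m-10$.
\end{proof}

\section{Secant dimensions of $\LG(n,2n)$}\label{sec:LG}

Let $n=m+1\geq9$, and assume by induction that $\LG(m,2m)$ is non-defective.
We keep the notation of Section \ref{sec:Q}. The symbols $C,N,D$ refer to
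$\LG(n,2n)$. We write $T_\lambda\subseteq P$ for the tangent spaces to the cone
over $\LG(m,2m)$, and $D'$ for their dimension. Then
\[ N=2\dim P+\dim Q,\qquad D=D'+m+1=t+3. \]
The Lagrangians containing a given $M$ form a line $\ell_M\subseteq P$, and
Lemma \ref{lm:Lines} applies to these lines.

\subsection{A degeneration}
Let $H$ be a symplectic plane, and view $C$ inside $\Lambda^n(W\oplus H)$.
Discarding the component in $\Lambda^{n}W$, and identifying $\Lambda^2H$ with
$K$, we map $C$ linearly into the $N$-dimensional space
\[ V_0:=(P\otimes H)\oplus Q. \]
Let $\gamma_\tau$ multiply the first summand by $\tau$. Let $C_0\subseteq V_0$
be the image of the vector bundle over $\LG(m,2m)$ with fibre
$(\lambda\otimes H)\oplus E_L$ at $L$. The total space of this bundle has
dimension $D$.

\begin{lm}\label{lm:LGTypes}
There is a family $\mathcal T$ of $D$-dimensional subspaces of $V_0$ such that
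$\dim kC$ is at least the dimension of any sum of $k$ members of $\mathcal T$.
For all $M\subseteq L$ and $0\neq h\in H$ it contains the spaces
\begin{align*}
&(T_\lambda\otimes h+\lambda\otimes H)\oplus E_L &&\text{(type 1)},\\
&(\ell_M\otimes h+\lambda\otimes H)\oplus T_\mu &&\text{(type 2)}.
\end{align*}
\end{lm}

\begin{proof}
Write $\lambda=\mu\wedge u$. Choose $v\in M^\perp$ and $h'\in H$ with
$\omega(u,v)=-1$ and $\omega(h',h)=1$. Then
$M+\langle u+\tau h',\,v+\tau^{-1}h\rangle$ is Lagrangian. Mapping its
Pl\"ucker vector to $V_0$ and applying $\gamma_\tau$, we obtain
\[ \lambda\otimes h-\tau^2(\mu\wedge v)\otimes h'+\mu. \]
As $\tau\to0$ this tends to $\lambda\otimes h+\mu$. Hence $kC_0$ lies in the
limit of the $\gamma_\tau$-translates of the image of $kC$, and
$\dim kC_0\leq\dim kC$.

Consider the differential of the map from the bundle to $V_0$. Its image at
$\lambda\otimes h$ is the space of type 1, which has dimension $D$. Let
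$\mathcal T$ be the closure of the set of all its $D$-dimensional images. This
family is $\gamma_\tau$-stable, and sums of $k$ of its members bound
$\dim kC_0$ from below. The image at $\lambda\otimes h+\mu$ contains the
three-dimensional space $\ell_M\otimes h+\lambda\otimes H$ and projects onto
$T_\mu$. As $D=t+3$, its limit under $\gamma_\tau$ is the space of type 2.
\end{proof}

The spaces of type 2 with a given $M$ are hyperplanes in
$G_M:=(\ell_M\otimes H)\oplus T_\mu$, and their intersection is $T_\mu$. So
Lemma \ref{lm:Hyper} applies to the pairs $T_\mu\subseteq G_M$.

\subsection{The numbers of points}
Put $k:=\lfloor N/D\rfloor$, and define integers $q,r,c,i,r',a,b$ successively
by
\begin{align*}
\dim P&=q(D'+1)+r, & 0&\leq r\leq D',\\
c&=k+1-2q,\\
2c-1-r&=i(D'-1)+r', & 0&\leq r'\leq D'-2,\\
a&=c-1+2i,\qquad b=2(q-i).
\end{align*}
Thus $a+b=k$.

\begin{lm}\label{lm:Numbers}
The numbers $c,i,b$ are positive, and
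\begin{align*}
\Delta_1&:=\dim Q-ct-2qm\geq(m-4)t,\\
\Delta_2&:=at+bm-\dim Q\geq w,\\
\Delta_3&:=\dim Q-at\geq m(j_0+t).
\end{align*}
\end{lm}

\begin{proof}
For $n=9$ and $n=10$ the values are as follows.
\[
\begin{array}{c|ccccccccc}
n&D&\dim P&\dim Q&k&q&c&i&a&b\\ \hline
9&46&4862&7072&365&127&112&5&121&244\\
10&56&16796&25194&1049&357&336&14&363&686
\end{array}
\]
\[
\begin{array}{c|cc|cc|cc}
n&\Delta_1&(m-4)t&\Delta_2&w&\Delta_3&m(j_0+t)\\ \hline
9&224&172&83&72&1869&1744\\
10&960&265&219&120&5955&2997
\end{array}
\]

Now let $n\geq11$, so that $m\geq10$ and $D+1\leq0.7m^2$. We have
\[
\frac12<\frac{2\dim P}{N}=\frac{n+2}{2n+1}\leq\frac{13}{23},\qquad
\frac{D}{D'+1}=\frac{D}{D-m}\leq\frac{67}{57}.
\]
Hence $2q<\frac23N/D$, and
\[ c>\frac{N}{3D}\geq\frac{m^4}{10}. \]
The last inequality reads $208012/201\geq1000$ for $n=11$, and it persists
because $N/D$ at least doubles when $n$ increases by one. Next,
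$4q>N/(D-m)-4\geq k+1$, so that $2q\geq c$. Moreover $c\geq D$ gives $i\geq1$,
and $2i\leq4c/(D'-1)\leq c/10$. Therefore $b\geq0.9c$.

Put $x:=(k+1)D-N$, so that $0<x\leq D$. Substituting the definitions gives
\[
\Delta_1=3c-x-2r,\qquad \Delta_2=c+x-t-2-2r'-2i,\qquad \Delta_3=bm-\Delta_2.
\]
First, $\Delta_1\geq3(c-D)\geq mt$. Second,
\[
\Delta_2\geq0.9c-3D\geq0.09m^4-2.1m^2,
\]
whereas
\[
w\leq4m+\tfrac1{10}(m-4)(m-5)(t+4)\leq0.07m^4-4m^2.
\]
Finally $\Delta_2\leq c+1$, so that
\[
\Delta_3\geq0.7mc\geq0.07m^5\geq\tfrac56m^3(m-3)\geq m(j_0+t).\qedhere
\]
\end{proof}

\subsection{The induction step}
Fix a basis $h_1,h_2$ of $H$. The blocks of $V_0$ are $P\otimes h_1$,
$P\otimes h_2$ and $Q$. Let $k'\in\{k,k+1\}$. Let $R$ be a sum of $k'-c$
general members of $\mathcal T$, and form $U^-$ and $U^+$ as in Lemma
\ref{lm:Hyper} from $c$ general pairs $T_\mu\subseteq G_M$. We will show that
\begin{equation}\label{eq:Two}
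\dim U^-=k'D-3c\qquad\text{and}\qquad U^+=V_0.
\end{equation}
The first equality says that the sum defining $U^-$ is direct, so it suffices
to prove it for $k'=k+1$. The second need only be proved for $k'=k$. In both
cases we may specialise the summands of $R$. The pieces in any one block will
come from different summands, so they can be taken general.

For $k'=k+1$ there are $2q$ summands. Take them of type 1, half with $h=h_1$
and half with $h=h_2$. Each block $P\otimes h_j$ then receives $q$ tangent
spaces and $q$ points. Their load is at most $\dim P$, so they are independent
by the induction hypothesis. The block $Q$ receives $c$ spaces $T_\mu$ and $2q$
spaces $E_L$. As $c\leq a$, these are independent by Proposition
\ref{prop:Q}(1) and Lemma \ref{lm:Numbers}.

For $k'=k$ there are $2q-1$ summands. Take $2i-1$ of type 2 with $h=h_1$. Take
the other $b$ of type 1, half with $h=h_1$ and half with $h=h_2$. In $U^+$ the
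block $Q$ receives $a$ spaces $T_\mu$ and $b$ spaces $E_L$, which span it by
Proposition \ref{prop:Q}(2). Each block $P\otimes h_j$ receives $q-i$ tangent
spaces, $c$ lines from the $G_M$, and at least a point from each of the other
$(q-i)+(2i-1)$ summands. This is a load of
\[ (q-i)(D'+1)+2c+2i-1=\dim P+r'. \]
By the induction hypothesis and Lemma \ref{lm:Lines}, these pieces span the
block.

This proves \eqref{eq:Two}. By Lemma \ref{lm:Hyper} there are $k'$ members of
$\mathcal T$ whose sum has dimension at least $\min\{k'D,N\}$. By Lemma
\ref{lm:LGTypes}, both $kC$ and $(k+1)C$ have the expected dimension, and
Theorem \ref{thm:LG} follows.

\section{Secant dimensions of $\bS_n$}\label{sec:S}

In this section the characteristic is arbitrary; see \cite{Ch} for the basic
facts on pure spinors. Put $N_m:=2^{m-1}$ and $D_m:=1+\binom m2$. The spin
module of $\Spin_{2m}$ is the exterior algebra on $e_1,\dots,e_m$, and we omit
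wedge signs. The split quadratic space $W$ of dimension $2m$ acts on it by
multiplications and contractions. The pure spinors are, up to scalars, the
$\Spin_{2m}$-translates of $1$ and of $e_1$.

In each of the two halves, the even and the odd part, we use five families:
\begin{itemize}
\item the points of the spinor variety;
\item its lines, such as $\langle e_1,e_2\rangle$ or $\langle1,e_1e_2\rangle$;
\item the spaces $E_y:=Wy$, of dimension $m$, for $y$ pure in the other half;
\item the spaces $F_\ell:=W\ell$, of dimension $2m-2$, for $\ell$ a line in the
other half;
\item the tangent spaces $T_x$, of dimension $D_m$.
\end{itemize}
For instance,
\[
E_1=\Lambda^1,\quad E_{e_1}=\Lambda^0+e_1\Lambda^1,\quad
F_{\langle e_1,e_2\rangle}=\Lambda^0+e_1\Lambda^1+e_2\Lambda^1,\quad
T_1=\Lambda^0+\Lambda^2.
\]
Each family is a single $\Spin_{2m}$-orbit. Multiplication by a non-isotropic
vector identifies the two halves together with their families. Changing one
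entry of a skew matrix moves the corresponding pure spinor along a line, so
Lemma \ref{lm:Lines} applies.

\subsection{Splitting into two blocks}
A {\em configuration} $(a,b,f)$ consists of $a$ general spaces $T$, $b$ general
spaces $E$ and $f$ general spaces $F$. Its {\em slack} is
\[ \sigma:=N_m-aD_m-bm-f(2m-2). \]

\begin{lm}\label{lm:Seven}
For $m=7$ the configurations $(0,8,0)$ and $(1,5,0)$ are independent.
\end{lm}

\begin{proof}
For the first we use a code, as in \cite{BDG}. The Hamming code of length $7$
has eight words $I$ of even weight, at mutual distance $4$. The spaces
$E_{e_I}$ are spanned by disjoint sets of monomials.

For the second, take $T=\Lambda^5+\Lambda^7$ and the spaces $E_y$ for the pure
spinors $y=\exp A_i$, where $A_5=0$ and
\[
A_1=e_{45}+e_{67},\quad A_2=e_{23}+e_{67},\quad A_3=e_{13}+e_{57},\quad
A_4=e_{12}+e_{47}.
\]
Here $\exp(e_{45}+e_{67})$ means $(1+e_{45})(1+e_{67})$, and so on. Modulo $T$,
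the $i$-th space consists of the vectors $u+uA_i$ with $u\in\Lambda^1$. So we
must show that $\sum_{i=1}^4u_iA_i=0$ forces all $u_i=\sum_ju_{ij}e_j$ to
vanish. The coefficients of the monomials with indices
\[ 145,\ 245,\ 345,\quad 167,\ 234,\ 235,\quad 257,\ 134,\ 136,\quad
347,\ 125,\ 126 \]
show, in this order, the vanishing of
\[ u_{11},u_{12},u_{13},\quad u_{21},u_{24},u_{25},\quad u_{32},u_{34},u_{36},
\quad u_{43},u_{45},u_{46}. \]
So each $u_i$ involves only the four indices occurring in $A_i$. Any two of
these four-element sets share just two indices. The remaining sixteen unknowns
therefore multiply distinct monomials, and vanish as well.
\end{proof}

A half-spin module for $m$ is the sum of two half-spin modules for $m-1$,
spanned by the monomials without and with $e_m$. The coordinate examples above
show that our families have members that split into pieces
\[
T\rightsquigarrow(T,E)\text{ or }(E,T),\qquad
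E\rightsquigarrow(E,\pt)\text{ or }(\pt,E),\qquad F\rightsquigarrow(E,E);
\]
for the last one take $\ell=\langle e_1,e_m\rangle$. Translation by
$\Spin_{2m-2}$ makes the pieces in each block general. Write $a=a_1+a_2$ and
$b=b_1+b_2$. Then $(a,b,f)$ is independent as soon as the following holds.
\begin{equation}\label{eq:Split}
\parbox{0.8\textwidth}{For $m-1$, the configurations $(a_1,b_1+a_2+f,0)$ and
$(a_2,b_2+a_1+f,0)$ are independent, with slacks $\sigma_1\geq b_2$ and
$\sigma_2\geq b_1$.}
\end{equation}
Put $R_m:=m(5m-16)/2$.

\begin{prop}\label{prop:Mixed}
Let $m\geq10$. If $aD_m+f(2m-2)\leq N_m-R_m$ and $\sigma\geq m-3$, then
$(a,b,f)$ is independent.
\end{prop}

\begin{proof}
For $m=8$ the configurations $(0,16,0)$, $(1,12,0)$ and $(2,8,0)$ are
independent. This follows from Lemma \ref{lm:Seven} and \eqref{eq:Split}, with
\[ (a_1,a_2,b_1,b_2)=(0,0,8,8),\quad(1,0,5,7),\quad(1,1,4,4). \]
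So for $m=8$ every $(a,b,0)$ with $a\leq2$ and $\sigma\geq0$ is independent.

We now use induction on $m\geq9$. For $m=9$ we replace the first hypothesis by
$a\leq4$ and $f=0$. After increasing $b$ we may assume that
$m-3\leq\sigma\leq2m-4$. Then $b>10$ if $m=9$, and $b>\frac52m-10$ if
$m\geq10$.

Choose $a_1,a_2$ with $\epsilon:=a_1-a_2\in\{0,1\}$. The integers
$\phi_1:=\sigma_1-b_2$ and $\phi_2:=\sigma_2-b_1$ satisfy
\[
\phi_1+\phi_2=\sigma,\qquad
\phi_1-\phi_2=(m-2)\Big(b_2-b_1-\epsilon\,\frac{m-3}{2}\Big).
\]
Choose $b_1,b_2$ so that the last factor has absolute value at most $1$. Then
$\phi_j\geq-\frac12$, hence $\phi_j\geq0$. Also $|b_2-b_1|\leq(m-1)/2$. So both
$b_j$ are non-negative, and for $m\geq10$ both are at least $m-4$. In that case
$\sigma_j\geq(m-1)-3$, as the induction requires.

It remains to see that $a_1$ satisfies the first hypothesis for $m-1$. For
$m=8,\dots,13$ the largest permitted values of $a$ are $2,4,7,14,26,47$, and
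each is at most twice the previous one. For $m\geq14$ we use $a\leq N_m/D_m$
and $D_m\leq(m^2-1)/2$ to obtain
\[
N_{m-1}-a_1D_{m-1}\geq\frac{(m-1)N_{m-1}}{D_m}-\frac{D_{m-1}}2
\geq\frac{2^{m-1}}{m+1}-\frac{(m-1)^2}{2}\geq\frac52(m-1)^2.
\]
This exceeds $R_{m-1}$.
\end{proof}

\begin{cor}\label{cor:Block}
Let $m\geq10$ and $aD_m+f(2m-2)\leq N_m-R_m$. Add to $(a,b,f)$ general points
and lines of total dimension $c$. If $\sigma\geq m-3$ or $c\geq2m-4$, then the
resulting collection has maximal rank.
\end{cor}

\begin{proof}
If $\sigma\geq m-3$, combine the proposition with Lemma \ref{lm:Lines}.
Otherwise, discard spaces $E$ until $m-3\leq\sigma\leq2m-4$. What is left is
independent, and the points and lines fill up its span.
\end{proof}

\subsection{Splitting into four blocks}
Let $n=m+2$, and call the two additional generators $g_1,g_2$. The even
half-spin module $V$ for $n$ is the sum of four half-spin modules
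$V_0,V_1,V_2,V_3$ for $m$, corresponding to the factors $1,g_1,g_2,g_1g_2$.

\begin{lm}\label{lm:STypes}
Let $\gamma_\tau$ multiply $V_1\oplus V_2$ by $\tau^3$ and fix
$V_0\oplus V_3$. Among the limits, for $\tau\to0$, of tangent spaces to
$\gamma_\tau C$ there are direct sums with the following pieces in
$(V_0,V_1,V_2,V_3)$:
\[
\begin{array}{c|c|c|c}
\text{based in}&\text{standard}&\text{type 1}&\text{type 2}\\ \hline
V_0&(T,E,E,\pt)&(T,\pt,E,E)&(T,\li,\pt,F)\\
V_3&(\pt,E,E,T)&(E,\pt,E,T)&(F,\li,\pt,T)\\
V_1&(E,T,\pt,E)&&\\
V_2&(E,\pt,T,E)&&
\end{array}
\]
In types 1 and 2 the two middle entries may also be interchanged.
\end{lm}

\begin{proof}
The standard spaces are the tangent spaces at pure spinors lying in a single
block; they are fixed by $\gamma_\tau$. Interchanging $g_1$ and $g_2$ swaps $V_1$
and $V_2$. With $\iota_j$ the contraction dual to $g_j$, the operator
$(g_1+\iota_1)(g_2+\iota_2)$ reverses the order of the blocks. Both maps
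preserve $C$ and commute with $\gamma_\tau$, so it suffices to construct the
first row.

Below, $\Lambda^j$ refers to $e_1,\dots,e_m$, and $u$ runs through $\Lambda^1$.
At each of the pure spinors $p$ that we use, the tangent space is spanned by
$(\Lambda^0+\Lambda^2)p$, by $g_1g_2p=g_1g_2$, and by the $ug_1p$ and $ug_2p$.
Limits of vectors are taken after applying $\gamma_\tau$, and up to scalars.

For type 1 take $p=1+e_2g_2$. Then $ug_2p=ug_2$ and
$ug_1p=ug_1-ue_2g_1g_2$. The limit space is
\[
T_1\ \oplus\ \langle e_2\rangle g_1\ \oplus\ E_1g_2\ \oplus\ E_{e_2}g_1g_2 .
\]

For type 2 take $p=(1+\tau e_1g_1)(1+\tau^2e_2g_2)$. Then
$(\Lambda^0+\Lambda^2)p$ tends to $T_1$, and
\[
ug_1p=ug_1-\tau^2ue_2g_1g_2,\qquad ug_2p=ug_2+\tau ue_1g_1g_2.
\]
These vectors yield $e_2g_1$, $e_1g_2$ and all of
$(e_1\Lambda^1+e_2\Lambda^1)g_1g_2$. Moreover,
\[ e_1g_1p-\tau e_2g_2p=e_1g_1-\tau e_2g_2 \]
tends to $e_1g_1$. So the limit space contains
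\[
T_1\ \oplus\ \langle e_1,e_2\rangle g_1\ \oplus\ \langle e_1\rangle g_2\
\oplus\ F_{\langle e_1,e_2\rangle}g_1g_2 .
\]
This has dimension $D_m+2m+1=D_n$, so it is the whole limit.
\end{proof}

Since $\Spin_{2m}$ commutes with $\gamma_\tau$, we may translate each limit
space by its own general group element. The pieces in each block are then
general. To prove Theorem \ref{thm:S} it therefore suffices, for
$k=\lfloor N_n/D_n\rfloor$ and $k=\lceil N_n/D_n\rceil$, to select $k$ spaces
from Lemma \ref{lm:STypes} such that
\begin{enumerate}
\item the four loads are all at most $N_m$ or all at least $N_m$, and
\item Corollary \ref{cor:Block} applies to each block.
\end{enumerate}

\subsection{The cases where $13\leq n\leq16$}
Suppose that only standard spaces and spaces of type 1 are used. Let $V_j$
receive $a_j$ tangent spaces and $c_j$ points, hence $k-a_j-c_j$ spaces $E$. Its
load is
\[ km+\tbinom{m-1}{2}a_j-(m-1)c_j. \]
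Replacing a standard space by one of type 1 moves a point from $V_0$ or $V_3$
to either of $V_1,V_2$. So all non-negative numbers with
$\sum a_j=\sum c_j=k$ and
\[ c_0\leq a_3,\quad c_3\leq a_0,\quad c_1\geq a_2,\quad c_2\geq a_1 \]
can be realised. We make the following choices.
{\small
\[
\begin{array}{ccc|c|c|c}
n&N_m&k&(a_j)&(c_j)&\text{loads}\\ \hline
13&1024&51&12,13,14,12&10,14,17,10&1001,1006,1021,1001\\
13&1024&52&13,13,13,13&13,13,13,13&1027,1027,1027,1027\\
14&2048&89&21,23,23,22&16,26,26,21&2047,2047,2047,2047\\
14&2048&90&22,23,23,22&22,23,23,22&2048,2092,2092,2048\\
15&4096&154&38,39,39,38&37,40,40,37&4066,4096,4096,4066\\
15&4096&155&38,39,39,39&35,41,41,38&4103,4097,4097,4133\\
16&8192&270&67,68,68,67&66,69,69,66&8148,8187,8187,8148
\end{array}
\]}%
For $m=11,12,13,14$, Corollary \ref{cor:Block} permits $a\leq14,26,47,84$,
respectively. In the rows with $k=51,89,154,270$ every block has
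$\sigma\geq c_j\geq m-3$. For $k=52$ we have $\sigma=10\geq m-3$. For $k=90$ and
$k=155$ we have $c_j\geq2m-4$.

The remaining case is $n=16$ and $k=271$, where we also use type 2. Take
\begin{gather*}
61\,(T,E,E,\pt)+(T,E,\pt,E)+4\,(T,\li,\pt,F)\\
{}+57\,(\pt,E,E,T)+2\,(E,\pt,E,T)+7\,(E,E,\pt,T)\\
{}+69\,(E,T,\pt,E)+70\,(E,\pt,T,E).
\end{gather*}
The loads are $8201,8192,8201,8197$. Every block receives at most $70$ spaces
$T$ and $F$ together, and at least $57$ points. So the corollary applies.

\subsection{The cases where $n\geq17$}
Now $m\geq15$ and $D_n\leq m^2$. Moreover $k\geq28m+56$: for $m=15$ we have
$k\geq478$, and $N_n/D_n$ grows by a factor of at least $3/2$ at each step. Put
$\kappa:=(m-1)(m-4)/2$, so that $D_n=\kappa+4m$.

Start with $a$ standard spaces based in each of $V_0$ and $V_3$. Divide the
other $k-2a$ as evenly as possible between $V_1$ and $V_2$. Then $V_0$ and $V_3$
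both have load $km+a\kappa$. Choose $a$ maximal subject to
\[ g:=N_m-km-a\kappa\geq4m^2. \]
Then $g<4m^2+\kappa$. Since $N_m-km$ differs from $k\kappa/4$ by less than
$D_n/4\leq m^2/4$, and $\frac{17}{4}m^2<13\kappa$, we find
\[ 7m\leq k/4-14<a\leq k/4. \]

Choose $j$ with $m/2\leq j<3m/2$ and $j\equiv-g\pmod{m-1}$. Then
\[ g=i(m-1)+j(2m-3) \]
for an integer $i>m$, and $i+j\leq g/(m-1)<5m$. Of the spaces based in $V_0$,
change $i$ into type 1 and $j$ into type 2. Do the same in $V_3$. Now $V_0$ and
$V_3$ both have load exactly $N_m$.

We may still interchange the middle entries of the changed spaces. In the
difference between the loads of $V_1$ and $V_2$, the standard spaces contribute
$0$ or $\pm(D_m-1)$. Each of the $2i$ spaces of type 1 contributes $\pm(m-1)$,
and each of the $2j$ spaces of type 2 contributes $\pm1$, with signs of our
choice. As $2j\geq m$, these signed contributions realise every even integer of
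absolute value at most $2i(m-1)$, and this bound exceeds $D_m$. So we can make
the two loads differ by at most $1$. They are then both at most $N_m$ or both at
least $N_m$, which is condition (1).

Finally, $a-i-j\geq2m$ and $k-2a\geq k/2$. So every block receives at least $2m$
points and at least $3m$ spaces $E$. Its load is at most $N_m+D_n/2$. Hence its
spaces $T$ and $F$ have total dimension at most
\[ N_m+\tfrac12m^2-3m^2\leq N_m-R_m. \]
This is condition (2), and Theorem \ref{thm:S} is proved.

\begin{thebibliography}{99}

\bibitem{ABGO} H.~Abo, M.~C.~Brambilla, F.~Galuppi and A.~Oneto,
Non-defectivity of Segre-Veronese varieties,
{\em Proc. Amer. Math. Soc. Ser. B} 11 (2024), 589--602.

\bibitem{AOP} H.~Abo, G.~Ottaviani and C.~Peterson,
Induction for secant varieties of Segre varieties,
{\em Trans. Amer. Math. Soc.} 361 (2009), 767--792.

\bibitem{Ad} B.~{\AA}dlandsvik,
Varieties with an extremal number of degenerate higher secant varieties,
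{\em J. Reine Angew. Math.} 392 (1988).

\bibitem{AH} J.~Alexander and A.~Hirschowitz,
Polynomial interpolation in several variables,
{\em J. Algebraic Geom.} 4 (1995), 201--222.

\bibitem{An} E.~Angelini,
Higher secants of spinor varieties, arXiv:1011.2337.

\bibitem{FMR} A.~Barbosa Freire, A.~Massarenti and R.~Rischter,
Projective aspects of the geometry of Lagrangian Grassmannians and spinor
varieties, arXiv:1812.07474.

\bibitem{BDG} K.~Baur, J.~Draisma and W.~A.~de Graaf,
Secant dimensions of minimal orbits: computations and conjectures,
{\em Experiment. Math.} 16 (2007).

\bibitem{BB} A.~Boralevi and J.~Buczy\'nski,
Secants of Lagrangian Grassmannians,
{\em Ann. Mat. Pura Appl.} 190 (2011); arXiv:1006.1925.

\bibitem{Ch} C.~Chevalley,
{\em The Algebraic Theory of Spinors}, Columbia University Press, 1954.

\bibitem{Dr} J.~Draisma,
A tropical approach to secant dimensions,
{\em J. Pure Appl. Algebra} 212 (2008), 349--363.

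\bibitem{FH} W.~Fulton and J.~Harris,
{\em Representation Theory: A First Course}, Springer, 1991.

\bibitem{MM} A.~Massarenti and M.~Mella,
Bronowski's conjecture and the identifiability of projective varieties,
arXiv:2210.13524.

\bibitem{Ne} G.~Nenashev,
A note on Fr\"oberg's conjecture for forms of equal degrees,
{\em C. R. Math. Acad. Sci. Paris} 355 (2017).

\bibitem{Ox} J.~Oxley,
{\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{TBC} A.~Taveira Blomenhofer and A.~Casarotti,
Nondefectivity of invariant secant varieties, arXiv:2312.12335.

\end{thebibliography}

\end{document}
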